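\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\length}{length}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\mm}{\mathfrak{m}}

\begin{document}

\title{Homogeneity degrees of the discriminant of complete intersections, by cyclic covers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

\section{Introduction}

Throughout, $K$ is a field of arbitrary characteristic, and a subscript $K$ indicates base change from $\ZZ$ to $K$.

The discriminant of a complex form of degree $d$ in $N+1$ variables has degree $(N+1)(d-1)^N$. Benoist \cite{Ben} extended this formula of Boole to systems of several forms over any field. We give a short proof of his theorem that uses no toric geometry, no projective duality and no intersection theory, not even B\'ezout's theorem. The degrees are read off, by induction on $N$, from the discriminant of a cyclic cover.

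\subsection{Statement of the main theorem}

Let $N\geq 0$, $1\leq c\leq N+1$ and $d_1,\ldots,d_c\geq 1$ be integers. Put
\[
e_i=d_i-1,\qquad n=N-c,\qquad m=n+1 .
\]
Let $V$ be the affine space over $\ZZ$ of systems $F=(F_1,\ldots,F_c)$, where $F_i$ is a form of degree $d_i$ in $X_0,\ldots,X_N$. A system over a field is \emph{singular} if its zero scheme in $\PP^N$ has a point at which it is not smooth of codimension $c$. With its reduced structure, the set $D_K\subset V_K$ of singular systems is a geometrically integral closed subvariety (see \S\ref{notation}). The \emph{discriminant} $\Delta_K$ is an irreducible equation of $D_K$ if $D_K$ is a hypersurface, and is $1$ otherwise.

Rescaling an equation or changing coordinates preserves $D_K$. Hence there are integers $\deg_i$ and $\deg_{var}$ such that, for $s\in\mathbb{G}_m$ and $M\in GL_{N+1}$,
\begin{align*}
\Delta_K(F_1,\ldots,sF_i,\ldots,F_c)&=s^{\deg_i}\Delta_K(F),\\
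\Delta_K(F\circ M)&=\det(M)^{\deg_{var}}\Delta_K(F).
\end{align*}

Let $h_k(a_1,\ldots,a_r)$ be the sum of all monomials of degree $k$ in $a_1,\ldots,a_r$. It is zero if $k<0$, or if $k>0$ and $r=0$. Separating the monomials divisible by $a_r$ from the others gives Pascal's rule
\begin{equation}\label{pascal}
h_k(a_1,\ldots,a_r)=a_r\,h_{k-1}(a_1,\ldots,a_r)+h_k(a_1,\ldots,a_{r-1}).
\end{equation}
Finally, set $\mu=2$ if $K$ has characteristic $2$ and $n$ is even, and $\mu=1$ otherwise.

\begin{thm}[{\cite[Th.~1.3]{Ben}}]\label{main}
Over any field $K$,
\begin{align}
\deg_i&=\frac1\mu\,\frac{d_1\cdots d_c}{d_i}\;h_m(e_1,\ldots,e_c,e_i),\label{degi}\\
\deg_{var}&=\frac1\mu\,d_1\cdots d_c\;h_m(e_1,\ldots,e_c).\label{degvar}
\end{align}
\end{thm}

\begin{rem}
In \cite{Ben}, the same polynomials are written as
\begin{align*}
h_m(e_1,\ldots,e_c,e_i)&=\sum_{l=1}^c\frac{1}{\prod_{l'\neq l}(e_l-e_{l'})}\cdot\frac{e_i^{N+1}-e_l^{N+1}}{e_i-e_l},\\
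h_m(e_1,\ldots,e_c)&=\sum_{l=1}^c\frac{e_l^N}{\prod_{l'\neq l}(e_l-e_{l'})},
\end{align*}
where the $e_l$ are indeterminates and the last quotient in the first line means $\sum_{a+b=N}e_i^ae_l^b$. The second equality is the coefficient of $u^N$ in the partial fraction expansion
\[
\frac{u^{c-1}}{\prod_l(1-e_lu)}=\sum_{l=1}^c\frac{1}{\prod_{l'\neq l}(e_l-e_{l'})}\cdot\frac1{1-e_lu}.
\]
The first is obtained in the same way after dividing by $1-e_iu$.
\end{rem}

We call \emph{defective} the case where $d_1=\cdots=d_c=1$ and $c\leq N$. We write $\Delta$ for $\Delta_\QQ$, scaled to have coprime integer coefficients. The proof also yields Benoist's second theorem.

\begin{thm}[{\cite[Th.~1.7]{Ben}}]\label{modp}
Outside the defective case, the image of $\Delta$ in $K[V]$ is a nonzero constant times $\Delta_K^{\mu}$. Thus $\Delta$ is irreducible modulo a prime $p$, unless $p=2$ and $n$ is even, when it is the square of an irreducible polynomial.
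\end{thm}

\subsection{Some examples}

\begin{ex}\label{defective}
In the defective case, $D_K$ is the variety of $c\times(N+1)$ matrices of rank less than $c$. It has codimension $N+2-c\geq2$, so $\Delta_K=1$. As $m\geq1$ and all the $e_i$ vanish, both sides of \eqref{degi} and \eqref{degvar} are zero. This proves Theorem \ref{main} in that case.
\end{ex}

\begin{ex}\label{point}
If $N=0$, then $c=1$, $m=0$ and $\Delta_K(aX_0^{d_1})=a$. So $\deg_1=1$ and $\deg_{var}=d_1$, as the theorem asserts. Our induction starts here.
\end{ex}

\begin{ex}
For $c=1$ we get Boole's formula, $\mu\deg_1=(N+1)e_1^N$. For $c=N+1$ we get the degrees of the resultant, $\deg_i=\prod_{j\neq i}d_j$. Neither is assumed in the proof.
\end{ex}

\subsection{Strategy of the proof}

The proof rests on one identity in characteristic $0$. If the forms $G_1,\ldots,G_c$ do not involve $X_N$, then
\begin{equation}\label{cyclic}
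\Delta(G_1,\ldots,G_{c-1},G_c+X_N^{d_c})
=\lambda\,\Delta(G_1,\ldots,G_c)^{e_c}\,\Delta(G_1,\ldots,G_{c-1})^{d_c},
\end{equation}
where $\lambda$ is a nonzero constant and the discriminants on the right are taken in $\PP^{N-1}$. Comparing the weights of the two sides shows that the degrees obey Pascal's rule.

In Section \ref{sing} we express the order of vanishing of $\Delta$ as the length of a scheme of singular points. In Section \ref{zero} this gives the exponents in \eqref{cyclic}, and so the theorem in characteristic $0$. In Section \ref{finite} the same expression gives Theorem \ref{modp}, which carries the formulas over to every field.

\medskip

Benoist realizes $D_K$ as the dual of a toric variety. Using the determinantal complexes of \cite{GKZ}, he writes its degrees as alternating sums of integrals over the faces of a polytope, which he then evaluates. He finds $\mu$ by studying double points of hyperplane sections of the toric variety, and deduces Theorem \ref{modp} from Theorem \ref{main}. In characteristic $0$, Nie \cite{Nie} obtained \eqref{degi} from the degree of a determinantal variety, and Kazarian, Kerner and N\'emethi \cite{KKN} derived both formulas from the Thom--Porteous formula. Both papers use the polynomials $h_k$. Related treatments are in \cite{ALS,DL,Ter}. Resultants are used for $c=1$ in \cite{Dem}, and for $c=1$ and $c=N$ in \cite{BJ}, which traces degree formulas back to Sylvester.

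Several of our ingredients are borrowed. The description of a discriminant as a Fitting ideal, which underlies Proposition \ref{val}, is Teissier's \cite{Tei}; see \cite{Eri} for a valuation formula of this kind for dual varieties. Producing a system with one double point by Bertini's theorem follows \cite[Lemme 4.3]{Ben}. The parity argument for the Hessian goes back to Katz \cite{Katz}. Identity \eqref{cyclic} is classical for $c=1$ and for $c=N+1$. What we add is its form for general $c$, and the observation that it determines all the degrees.

\section{The scheme of singular points}\label{sing}

The defective case is excluded in this section.

\subsection{Notation}\label{notation}

Besides elementary facts, we use three standard theorems.
\begin{itemize}
\item \emph{Bertini's theorem.} Over an algebraically closed field, a general hyperplane meets a smooth locally closed subvariety of projective space transversally \cite[\S6]{Jou}.
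\item A projective morphism of noetherian schemes whose fibre over a point is finite is finite over a neighbourhood of that point \cite[4.4.11]{EGA}.
\item \emph{The Auslander--Buchsbaum formula.} A nonzero finite module $C$ over a regular local ring $B$ has a resolution by finite free modules of length $\dim B-\operatorname{depth}C$ \cite[\S19]{Mat}.
\end{itemize}

In a standard affine chart of $\PP^N$, write $f_i$ for the dehomogenization of $F_i$. Let $\Sigma\subset V\times\PP^N$ be the closed subscheme given in each chart by
\[
f_1=\cdots=f_c=0,\qquad \dd f_1\wedge\cdots\wedge\dd f_c=0 .
\]
Differentials are taken along $\PP^N$, so the last equation is the vanishing of the $c\times c$ minors of the Jacobian matrix. A change of chart multiplies each $f_i$ by a unit and does not change this ideal. Let $\Sigma^\circ\subset\Sigma$ be the open subscheme where the Jacobian matrix has rank exactly $c-1$.

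For a system $F$ with coefficients in a ring $A$, let $\Sigma_F\subset\PP^N_A$ be the pullback of $\Sigma$. By the Jacobian criterion, $D_K$ is the image of $\Sigma_K$ in $V_K$, and so is closed. We call a system $F$ over a field \emph{mild} if $\Sigma_F$ is finite, possibly empty, and lies in $\Sigma^\circ$.

\begin{lem}\label{smooth}
The scheme $\Sigma^\circ$ is smooth over $\ZZ$, of codimension $N+1$ in $V\times\PP^N$. For every field $K$, the scheme $\Sigma^\circ_K$ is irreducible and dense in $\Sigma_K$.
\end{lem}

\begin{proof}
Over a chart, take as coordinates on $V\times\mathbb{A}^N$ the point $x$ and the Taylor coefficients of the $f_i$ at $x$. The equations of $\Sigma$ say that the $c$ constant terms vanish, and that the $c\times N$ matrix of linear terms has rank less than $c$. Where a given minor of size $c-1$ is invertible, the latter condition expresses $N-c+1$ entries in terms of the others. This gives the first assertion. Over an algebraically closed field, the matrices of rank $c-1$ form one orbit of $GL_c\times GL_N$, dense among those of rank less than $c$. As the charts overlap, the second assertion follows.
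\end{proof}

In particular $D_K$, being the closure of the image of $\Sigma_K^\circ$, is geometrically integral. So $\Delta_K$ is unchanged by field extension.

\subsection{Computation of the degree $\mu$}

\begin{prop}\label{mu}
The variety $D_K$ is a hypersurface. Let $A$ be the local ring of $V_K$ at the generic point of $D_K$, and $F\in V(A)$ the universal system. Then the reduction of $F$ is mild, and $\Sigma_F$ is finite of length $\mu$ over $A$.
\end{prop}

The upper bound on the length comes from a single example.

\begin{lem}\label{example}
If $K$ is algebraically closed, there is a system $F\in V(K)$ such that $\Sigma_F$ is nonempty and of length at most $\mu$.
\end{lem}

\begin{proof}
Number the forms so that $d_1\leq\cdots\leq d_c$. Let $r$ be the first index with $d_r\geq2$. If there is none, then $c=N+1$ and $m=0$, and we put $r=c$. Let $o=[1:0:\cdots:0]$, and let $\Lambda$ be the vector space of systems in which every $F_i$ vanishes at $o$, and $F_r$ does so to order at least two. Then $o\in\Sigma_F$ for all $F\in\Lambda$.

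\emph{Away from $o$.} Choose $F_1,\ldots,F_c$ in turn, each general subject to these conditions. We check that each one cuts the intersection of the previous ones transversally outside $o$. The forms $F_1,\ldots,F_{r-1}$ define a linear space $L$ of codimension $r-1$ through $o$. If $d_r=1$, then $L=\{o\}$ and we are done. If $d_r=2$, then $F_r$ cuts out on $L$ a cone with vertex $o$ over a smooth, possibly empty, quadric. In the remaining steps, either $i=r$ and $d_r\geq3$, or $i>r$. There $F_i$ ranges over a linear system containing all the monomials $X_j^{e_i}X_k$ with $j\neq0$. Such a system embeds $\PP^N_K\setminus\{o\}$, so Bertini's theorem applies. Hence $\Sigma_F$ is supported at $o$ for all $F$ in a dense subset of $\Lambda$.

\emph{At $o$.} Let $(\mathcal{O},\mm)$ be the local ring of $\PP^N_K$ at $o$, and $I_F\subset\mm$ the ideal of $\Sigma_F$. The condition
\begin{equation}\label{open}
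\dim_K\mathcal{O}/(I_F+\mm^3)\leq\mu
\end{equation}
is open in $\Lambda$. Since $\mu\leq2$, it forces $I_F+\mm^k=I_F+\mm^{k+1}$ for $k=1$ or $k=2$. Then $\mm^2\subset I_F$ by Nakayama's lemma, so $\Sigma_F$ has length at most $\mu$ at $o$.

It remains to find one $F\in\Lambda$ satisfying \eqref{open}. Take the coordinates $x_{m+1},\ldots,x_N$ for the $f_i$ with $i\neq r$, and take
\[
f_r=\begin{cases}
x_1x_2+\cdots+x_{m-1}x_m&\text{if $m$ is even,}\\
x_1x_2+\cdots+x_{m-2}x_{m-1}+x_m^2&\text{if $m$ is odd.}
\end{cases}
\]
Then $\mathcal{O}/I_F$ is $K$ in the first case and $K[x_m]/(2x_m,x_m^2)$ in the second. In both cases its dimension is $\mu$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{mu}]
We may assume that $K$ is algebraically closed. Over a neighbourhood of the system given by Lemma \ref{example}, the map $\Sigma_K\to V_K$ is finite, with fibres of length at most $\mu$ by Nakayama's lemma. As $\Sigma_K$ is irreducible of dimension $\dim V_K-1$, its image $D_K$ is a hypersurface, and $\Sigma_K^\circ\to D_K$ is generically finite of some degree $\delta\leq\mu$. The only point of $\Sigma_K$ above $\Spec A$ is its generic point. So $\Sigma_F$ is the spectrum of the function field of $\Sigma^\circ_K$. Its length over $A$ is $\delta$, and the reduction of $F$ is mild.

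We must still exclude $\delta=1$ when $K$ has characteristic $2$ and $m$ is odd. Consider any closed point of $\Sigma_K^\circ$, lying over $x\in\PP^N_K$. Some $c-1$ of the equations define a smooth germ of dimension $m$ at $x$. Write the remaining equation on this germ as a power series $f(z_1,\ldots,z_m)$. In this germ, the fibre of $\Sigma_K\to V_K$ is defined by $f$ and its partial derivatives, so its tangent space at $x$ is the kernel of the Hessian of $f$. In characteristic $2$ the Hessian is alternating. Its size $m$ is odd, so its kernel is nonzero. Thus no closed fibre of $\Sigma^\circ_K\to D_K$ is a reduced point, and this map is not birational.
\end{proof}

\subsection{Order of vanishing of the discriminant}

By Lemma \ref{smooth}, $\Sigma_\QQ$ is dense in $\Sigma$. The image of $\Sigma$ in $V$ is therefore the closure of $D_\QQ$, which is $\{\Delta=0\}$ by Gauss's lemma. In particular,
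\begin{equation}\label{zeroset}
\text{the zero set of $\Delta$ in $V_K$ is $D_K$, for every field $K$.}
\end{equation}

\begin{prop}\label{val}
Let $A$ be a discrete valuation ring with valuation $v$, and let $F\in V(A)$ have mild reduction. Then $\Sigma_F$ is finite over $A$, and
\[
v(\Delta(F))=\length_A\Sigma_F .
\]
\end{prop}

\begin{proof}
Let $B$ be the local ring of $V$ at the image of the closed point of $\Spec A$. By mildness, the pullback of $\Sigma$ to $B$ is the spectrum of a finite $B$-algebra $C$. If $C=0$, both sides vanish. Otherwise, Lemma \ref{smooth} shows that $C$ is regular of dimension $\dim B-1$ at each of its maximal ideals. So $C$ is a torsion $B$-module of depth $\dim B-1$. By the Auslander--Buchsbaum formula, it is the cokernel of a square matrix $\Phi$ over $B$.

Over a discrete valuation ring, the length of the cokernel of a square matrix is the valuation of its determinant. Apply this first to the localizations of $B$ at its primes of height one. The module $C$ has length $1$ at the prime $(\Delta)$, by Proposition \ref{mu} for $K=\QQ$, and vanishes at the others. As $B$ is factorial, $\det\Phi$ is $\Delta$ times a unit. Now apply the same fact to $A$, noting that $\Sigma_F=\Spec(C\otimes_BA)$.
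\end{proof}

\section{Homogeneity degrees of the discriminant}\label{zero}

In this section $K=\QQ$, so that $\mu=1$.

\subsection{The discriminant of a cyclic cover}

Assume that $N\geq1$ and that we are not in the defective case. Let $W$ be the affine space over $\QQ$ of systems $G=(G_1,\ldots,G_c)$ of degrees $d_1,\ldots,d_c$ in $X_0,\ldots,X_{N-1}$. Put
\[
G'=(G_1,\ldots,G_{c-1}),\qquad F=(G_1,\ldots,G_{c-1},G_c+X_N^{d_c}).
\]
The schemes $\Sigma_G$, $\Sigma_{G'}$ and the discriminants $\Delta(G)$, $\Delta(G')$ are taken in $\PP^{N-1}$. Their definitions still make sense in the two extreme cases. If $c=1$, the empty system $G'$ is never singular, and $\Delta(G')=1$. If $c=N+1$, the systems $G$ with a zero in $\PP^{N-1}$ have codimension at least $c-(N-1)=2$, and $\Delta(G)=1$.

\begin{prop}\label{cover}
There is a constant $\lambda\in\QQ^*$ such that
\[
\Delta(F)=\lambda\,\Delta(G)^{e_c}\,\Delta(G')^{d_c}.
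\]
\end{prop}

\begin{proof}
First let $G$ have coefficients in any $\QQ$-algebra. Since $F_c(0,\ldots,0,1)=1$, the charts $X_j=1$ with $j<N$ cover $\Sigma_F$. In such a chart put $z=X_N$, $\omega'=\dd g_1\wedge\cdots\wedge\dd g_{c-1}$ and $\omega=\omega'\wedge\dd g_c$. Then
\[
\dd f_1\wedge\cdots\wedge\dd f_c=\omega+d_c\,z^{e_c}\,\omega'\wedge\dd z ,
\]
so the equations of $\Sigma_F$ are
\[
g_1=\cdots=g_{c-1}=0,\qquad g_c+z^{d_c}=0,\qquad\omega=0,\qquad z^{e_c}\omega'=0 .
\]
They simplify in two situations.
\begin{itemize}
\item[(a)] If $\Sigma_{G'}$ is empty, the coefficients of $\omega'$ generate the unit ideal modulo $g_1,\ldots,g_{c-1}$. The equations become those of $\Sigma_G$ together with $z^{e_c}=0$. So $\Sigma_F$ is finite locally free of rank $e_c$ over $\Sigma_G$.
\item[(b)] If $\Sigma_G$ is empty, then $g_c$, and hence $z$, is invertible on $\Sigma_F$. The equations become those of $\Sigma_{G'}$ together with $z^{d_c}=-g_c$. So $\Sigma_F$ is finite locally free of rank $d_c$ over $\Sigma_{G'}$.
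\end{itemize}

Each of $T=\{\Delta(G)=0\}$ and $T'=\{\Delta(G')=0\}$ is either empty or a prime divisor of $W$. They are not the same divisor. Indeed, at a general point of $T'$, the system $G'$ has finitely many singular points by Proposition \ref{mu}. The form $G_c$ avoids them and, by Bertini's theorem, cuts the rest of $\{G'=0\}$ transversally. So $G$ is not singular there.

Now let $A$ be the local ring of $W$ along a prime divisor, and $G$ the universal system over $A$. We compute $v(\Delta(F))$ with Proposition \ref{val}.
\begin{itemize}
\item If the divisor is neither $T$ nor $T'$, then $\Sigma_G$ and $\Sigma_{G'}$ are empty. By (a), so is $\Sigma_F$, and $v(\Delta(F))=0$.
\item If it is $T$, then $\Sigma_{G'}$ is empty, and $\Sigma_G$ has length $1$ by Proposition \ref{mu}. By (a), $\Sigma_F$ has length $e_c$. The reduction of $F$ is mild because $\omega'$ vanishes at no point of $\Sigma_F$. So $v(\Delta(F))=e_c$.
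\item If it is $T'$, then $\Sigma_G$ is empty, and $\Sigma_{G'}$ has length $1$ by Proposition \ref{mu}. By (b), $\Sigma_F$ has length $d_c$. The reduction of $F$ is mild because that of $G'$ is, and the coefficient of $\dd z$ in $\dd f_c$ is invertible on $\Sigma_F$. So $v(\Delta(F))=d_c$.
\end{itemize}
The two sides of the identity are thus nonzero polynomials with the same divisor.
\end{proof}

\subsection{Homogeneity in the variables and in the equations}

\begin{prop}\label{char0}
Theorem \ref{main} holds for $K=\QQ$.
\end{prop}

\begin{proof}
We use induction on $N$. By Examples \ref{defective} and \ref{point}, we may assume that Proposition \ref{cover} applies. By symmetry we may take $i=c$. Put $P=d_1\cdots d_c$, and write $\deg_{var}(G)$, $\deg_c(G)$ and $\deg_{var}(G')$ for the degrees of $\Delta(G)$ and $\Delta(G')$. The induction hypothesis gives
\begin{align*}
\deg_{var}(G)&=P\,h_{m-1}(e_1,\ldots,e_c),\\
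d_c\deg_c(G)&=P\,h_{m-1}(e_1,\ldots,e_c,e_c),\\
d_c\deg_{var}(G')&=P\,h_m(e_1,\ldots,e_{c-1}).
\end{align*}
These equalities also hold in the extreme cases: the first two read $0=0$ if $c=N+1$, and the third reads $0=0$ if $c=1$.

Rescale $X_0$ in Proposition \ref{cover}. By \eqref{pascal}, we get
\[
\deg_{var}=e_c\deg_{var}(G)+d_c\deg_{var}(G')=P\,h_m(e_1,\ldots,e_c).
\]
Next, multiplying $F_c$ by $s^{d_c}$ amounts to multiplying $G_c$ by $s^{d_c}$ and $X_N$ by $s$. By Proposition \ref{cover} and \eqref{pascal} again,
\[
d_c\deg_c=e_c\,d_c\deg_c(G)+\deg_{var}=P\,h_m(e_1,\ldots,e_c,e_c).\qedhere
\]
\end{proof}

\section{Finite characteristic}\label{finite}

The field $K$ is now arbitrary.

\subsection{Reduction of the discriminant modulo $p$}

\begin{proof}[Proof of Theorem \ref{modp}]
By \eqref{zeroset}, the image of $\Delta$ in $K[V]$ is a nonzero constant times a power of $\Delta_K$. The exponent is the valuation of $\Delta$ in the local ring of $V_K$ along $D_K$. By Propositions \ref{mu} and \ref{val}, it equals $\mu$.
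\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{main}]
The defective case is Example \ref{defective}. In the other cases, the homogeneity relations for $\Delta$ are polynomial identities over $\ZZ$, so they hold over $K$ with the same exponents. By Theorem \ref{modp}, the degrees of $\Delta_K$ are those of $\Delta$ divided by $\mu$. Proposition \ref{char0} then gives \eqref{degi} and \eqref{degvar}.
\end{proof}

\addcontentsline{toc}{section}{References}
\begin{thebibliography}{99}

\bibitem{ALS} H.~Abo, R.~Lazarsfeld and G.~G.~Smith, \emph{Ramification and discriminants of vector bundles and a quick proof of Bogomolov's theorem}, arXiv:2204.10352.

\bibitem{Ben} O.~Benoist, \emph{Degr\'es d'homog\'en\'eit\'e de l'ensemble des intersections compl\`etes singuli\`eres}, Ann. Inst. Fourier \textbf{62} (2012), 1189--1214; arXiv:1009.0704.

\bibitem{BJ} L.~Bus\'e and J.-P.~Jouanolou, \emph{On the discriminant scheme of homogeneous polynomials}, Math. Comput. Sci. \textbf{8} (2014), 175--234; see also arXiv:1210.4697.

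\bibitem{Dem} M.~Demazure, \emph{R\'esultant, discriminant}, Enseign. Math. \textbf{58} (2012), 333--373.

\bibitem{DL} A.~Di Lorenzo, \emph{Intersection theory on moduli of smooth complete intersections}, arXiv:2201.06024.

\bibitem{Eri} D.~Eriksson, \emph{Discriminants and Artin conductors}, arXiv:1106.3096.

\bibitem{GKZ} I.~M.~Gelfand, M.~M.~Kapranov and A.~V.~Zelevinsky, \emph{Discriminants, resultants, and multidimensional determinants}, Birkh\"auser, 1994.

\bibitem{EGA} A.~Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique III, premi\`ere partie}, Publ. Math. IH\'ES \textbf{11} (1961).

\bibitem{Jou} J.-P.~Jouanolou, \emph{Th\'eor\`emes de Bertini et applications}, Progr. Math. 42, Birkh\"auser, 1983.

\bibitem{Katz} N.~Katz, \emph{Pinceaux de Lefschetz: th\'eor\`eme d'existence}, SGA 7 II, Expos\'e XVII, Lecture Notes in Math. 340, Springer, 1973.

\bibitem{KKN} M.~Kazarian, D.~Kerner and A.~N\'emethi, \emph{Discriminant of the ordinary transversal singularity type. The global equivalence class}, arXiv:1308.6045.

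\bibitem{Mat} H.~Matsumura, \emph{Commutative ring theory}, Cambridge University Press, 1986.

\bibitem{Nie} J.~Nie, \emph{Discriminants and nonnegative polynomials}, arXiv:1002.2230.

\bibitem{Tei} B.~Teissier, \emph{The hunting of invariants in the geometry of discriminants}, in: Real and complex singularities (Oslo, 1976), Sijthoff and Noordhoff, 1977.

\bibitem{Ter} Y.~Terakado, \emph{The determinant and the discriminant of a complete intersection of even dimension}, doctoral thesis, University of Tokyo.

\end{thebibliography}

\end{document}
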